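\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZN}{\Z/N\Z}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Bohr}{Bohr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Arithmetic progressions in sums of three sparse sets}
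\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B,C\subset\ZN$ have densities $\alpha,\beta,\gamma$. We show that $A+B+C$ contains an arithmetic progression of length $\exp((\log N)^{c(\delta)})$ when all three densities are at least $\exp(-(\log N)^{1/2-\delta})$. If $\alpha\geq\exp(-(\log N)^{\delta/2})$, then $\beta$ and $\gamma$ may be as small as $\exp(-(\log N)^{1-\delta})$, and here the exponent $1$ is optimal. Each term of the progression has at least $(1-\eps)\alpha\beta\gamma N^2$ representations, which is essentially the mean value. For denser sets we obtain the same count along a progression of length $N^{c/\log^{13}(e/\alpha\beta\gamma)}$, and we show that $13$ cannot be replaced by a number less than $3$. The main tools are an entropic form of Croot--Sisask sampling and the sifting argument of Kelley and Meka.
\end{abstract}

\maketitle

\section{Introduction}

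Let $A,B,C$ be nonempty subsets of $\ZN$ of densities $\alpha,\beta,\gamma$, where $N\geq16$, and write $\cL(\alpha)=\log(e/\alpha)$. Freiman, Halberstam and Ruzsa \cite{FHR} found progressions of length $N^{c(\alpha)}$ in $A+A+A$, and their exponent was improved by Green \cite{Green} and Sanders \cite{SandersAP}. These results need $\alpha$ to exceed a negative power of $\log N$. Henriot \cite{Henriot}, building on work of Croot, {\L}aba and Sisask \cite{CLS} and of Sanders, lowered this power for one set and allowed the other two to be much sparser.

\begin{theorem}[Henriot]\label{thm:H}
For $\eps\in(0,1)$, the set $A+B+C$ contains an arithmetic progression of length at least
\[
\exp\big(c\alpha^{1/4}(\eps\log N)^{1/2}\cL(\alpha\beta\gamma)^{-7/2}\big)
\quad\text{if}\quad \alpha\,\cL(\alpha\beta\gamma)^{-14}\geq(c\eps\log N)^{-2},
\]
each of whose terms has at least $N^{2-\eps}$ representations.
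\end{theorem}

This requires $\alpha\geq(\log N)^{-2}$ and $\beta,\gamma\geq\exp(-(\log N)^{1/7})$. Schoen and Sisask \cite{SS} then found long progressions in $A+A+A$ for densities down to $\exp(-c(\log N)^{1/5})$, which is the widest range we know of in the literature. For denser sets, much longer progressions come from the method of Kelley and Meka \cite{KM}, as developed in \cite{BS1,BS2}.

\begin{theorem}[Bloom, Sisask]\label{thm:BS}
If $A\subset\{1,\dots,N\}$ has size $\alpha N$, then $A+A+A$ contains an arithmetic progression of length at least $\exp(-O(\cL(\alpha)^2))N^{c/\cL(\alpha)^7}$.
\end{theorem}

The underlying tools have since been sharpened: sifting by Raghavan \cite{Raghavan}, and almost-periodicity by Fei \cite{Fei} and by Hosseini, Kelley and Lovett \cite{HKL}.

We improve Theorem~\ref{thm:H} both in the range of density and in the number of representations. Let $r(x)$ be the number of triples in $A\times B\times C$ with sum $x$. The mean of $r$ is $\alpha\beta\gamma N^2$, and for $0<\eps\leq\frac12$ all our progressions will lie in
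\[
S_\eps=\{x: r(x)\geq(1-\eps)\alpha\beta\gamma N^2\}\subset A+B+C .
\]
Random sets show that one cannot ask for essentially more representations. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $\eps\in(0,\frac12]$, and put
\[
n=\frac{\eps^2\log N}{\log\log N},\qquad
h=c\min\bigg\{\frac{n}{\cL(\alpha)\cL(\beta)},\ \Big(\frac{n}{\cL(\gamma)}\Big)^{1/2}\bigg\}.
\]
If $h\geq\log\log N$, then $S_\eps$ contains an arithmetic progression of length at least $e^h$.
\end{theorem}

Two special cases follow by substitution.

\begin{corollary}\label{cor:range}
Fix $\delta\in(0,\frac16)$ and $\eps\in(0,\frac12]$, and let $N\to\infty$. Then $S_\eps$ contains an arithmetic progression of length at least
\[
\begin{array}{ll}
\exp\big((\log N)^{2\delta-o(1)}\big)&\text{if}\quad \alpha,\beta,\gamma\geq e^{-(\log N)^{1/2-\delta}},\\[3pt]
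\exp\big((\log N)^{\delta/2-o(1)}\big)&\text{if}\quad \alpha\geq e^{-(\log N)^{\delta/2}}\ \text{and}\ \ \beta,\gamma\geq e^{-(\log N)^{1-\delta}}.
\end{array}
\]
\end{corollary}

The first estimate replaces the exponent $\frac15$ of \cite{SS} by $\frac12$. The second covers every $\alpha$ allowed in Theorem~\ref{thm:H}, and replaces the exponent $\frac17$ there by $1$; we shall see that this is best possible. For equal densities, Theorem~\ref{thm:main} also gives a longer progression than Theorem~\ref{thm:BS} once $\cL(\alpha)\geq(\log N)^{1/13+o(1)}$.

For denser sets, Henriot \cite[Theorem~4]{Henriot} found a progression of length $N^{c\alpha^2/\cL(\alpha\beta\gamma)^4}$ in $S_{1/2}$. The density-increment argument behind Theorem~\ref{thm:BS} does not reach $S_{1/2}$, since it discards all but a small part of each set. We show that an exponent of the same polylogarithmic shape holds nonetheless.

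\begin{theorem}\label{thm:dense}
For every $\eps\in(0,\frac12]$ there is $c_\eps>0$ such that $S_\eps$ contains an arithmetic progression of length at least
\[
N^{c_\eps/\cL(\alpha\beta\gamma)^{13}}\quad\text{if}\quad \cL(\alpha\beta\gamma)\leq c_\eps(\log N)^{1/21}.
\]
\end{theorem}

When one of the sets is dense we can be more precise.

\begin{theorem}\label{thm:onedense}
Put $d=\alpha^{-1}\cL(\beta)\cL(\gamma)\log(e\cL(\beta)/\alpha)$. Then $S_{1/2}$ contains an arithmetic progression of length at least $N^{c/d}$ if $d\leq c\log N/\log\log N$.
\end{theorem}

The next result limits how far these estimates can be improved.

\begin{theorem}\label{thm:limits}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item Fix $\delta\in(0,1)$. For all large $N$ there are sets with $\alpha\geq c$ and $\beta,\gamma\geq e^{-(\log N)^{1-\delta}}$ such that every arithmetic progression in $A+B+C$ has length at most $\exp((\log N)^{\delta+o(1)})$.
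\item Fix $\alpha_1,\alpha_2,\alpha_3\in(0,c]$. For all large primes $N$ there are sets of densities at least $\alpha_1,\alpha_2,\alpha_3$ such that every arithmetic progression in $S_{1/2}$ has length at most $N^{O(1/\cL(\alpha_1)\cL(\alpha_2)\cL(\alpha_3))}$.
\end{enumerate}
\end{theorem}

By (1), progressions of length $\exp((\log N)^{c})$ need not exist when $\beta,\gamma=e^{-(\log N)^{1-o(1)}}$, even if $A$ has constant density. By (2), the number $13$ in Theorem~\ref{thm:dense} cannot be lowered below $3$, and for fixed small $\alpha$ the exponent in Theorem~\ref{thm:onedense} is optimal up to the factor $\log\cL(\beta)$.

Finally, reducing modulo $6N$ and applying Corollary~\ref{cor:range} gives a statement about primes, which appears in \cite{Henriot} for relative densities at least $(\log N)^{-1+o(1)}$.

\begin{corollary}
Fix $\delta\in(0,\frac16)$. If $A$ has relative density at least $e^{-(\log N)^{1/2-\delta}}$ in the primes up to $N$, then $A+A+A$ contains an arithmetic progression of length $\exp((\log N)^{2\delta-o(1)})$.
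\end{corollary}

Sections~\ref{sec:not} and \ref{sec:bohr} contain notation and preliminaries. Section~\ref{sec:ap} proves the almost-periodicity estimate used throughout. Theorems~\ref{thm:main} and \ref{thm:onedense} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:dense} in Section~\ref{sec:dense}, and Theorem~\ref{thm:limits} in Section~\ref{sec:limits}. Section~\ref{sec:end} describes what remains open.

\section{Notation}\label{sec:not}

\textit{Functions.} We write $G=\ZN$, and $\E$ for the uniform average over $G$. Inner products, $L^p$-norms, convolutions and the Fourier transform $\wh f(\chi)=\E f\overline\chi$ are normalized accordingly, and $\tau_tf(x)=f(x+t)$. A \emph{measure} is a function $\mu\geq0$ with $\E\mu=1$, identified with a probability law on $G$. In particular $\mu_A=\alpha^{-1}1_A$, and $S_\eps=\{\mu_A*\mu_B*\mu_C\geq1-\eps\}$. The length of a progression is its number of distinct terms.

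\textit{Entropy.} We use $\bE$ and $\bP$ for random variables, and $X\sim\mu$ means that $X$ has law $\mu$. Shannon entropy is $H(\mu)=\log N-\langle\mu,\log\mu\rangle$, mutual information is $I(X;Y)$, and
\[
D(\mu\|\nu)=\langle\mu,\log(\mu/\nu)\rangle,\qquad d_H(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2 .
\]
The Hellinger distance $d_H$ does not increase when both arguments are convolved with a measure. We recall that
\begin{equation}\label{eq:hell}
\|\mu-\nu\|_1\leq2d_H(\mu,\nu)\leq2D(\mu\|\nu)^{1/2},
\end{equation}
which remains true if $\nu\geq0$ only satisfies $\E\nu\leq1$. If $\Theta\sim\theta$, then
\begin{equation}\label{eq:incr}
H(\lambda*\theta)-H(\lambda)=\bE\,D(\tau_{-\Theta}\lambda\,\|\,\lambda*\theta)\geq\bE\,d_H(\tau_{-\Theta}\lambda,\lambda*\theta)^2 .
\end{equation}
The left-hand side does not increase when $\lambda$ is replaced by $\lambda*\nu$; this is the Kaimanovich--Vershik inequality \cite{KV}.

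\textit{Asymptotic notation.} The letter $c$ denotes a small positive constant. This and all implied constants are absolute unless a subscript indicates otherwise.

\section{Preliminaries on Bohr sets}\label{sec:bohr}

In place of regular Bohr sets we use exponential weights, similar to those in \cite{GreenReg}.

\begin{definition}[Scales]
A \emph{scale} is a pair $\fb=(\Gamma,R)$ with $\Gamma\subset\wh G$ and $R\geq1$. Its \emph{dimension} is $|\Gamma|$. We put
\[
\|x\|_\fb=R\max_{\chi\in\Gamma}|1-\chi(x)|,\quad \Bohr(\fb)=\{x:\|x\|_\fb\leq1\},\quad s(\fb)=(|\Gamma|+1)\log 8R,
\]
and $Q\fb=(\Gamma,QR)$ for $Q\geq1$. We let $\phi_\fb$ be the measure proportional to $e^{-\|x\|_\fb}$. A scale $(\Gamma',R')$ \emph{refines} $\fb$ if $\Gamma'\supset\Gamma$ and $R'\geq R$.
\end{definition}

Cutting the circle into at most $8R$ arcs of length at most $1/R$ partitions $G$ into at most $(8R)^{|\Gamma|}$ \emph{cells}, each of diameter at most $1$ for $\|\cdot\|_\fb$. Hence $\Bohr(\fb)$ has density at least $(8R)^{-|\Gamma|}$, and $\phi_\fb(x)\leq e^{s(\fb)-\|x\|_\fb}$. Since $\langle\phi_\fb,\log\phi_\fb\rangle\geq0$, a variable $T\sim\phi_\fb$ satisfies
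\begin{equation}\label{eq:tail}
\bE\|T\|_\fb\leq s(\fb)\quad\text{and}\quad\bP(\|T\|_\fb\geq u)\leq e^{s(\fb)-u}.
\end{equation}
As $s(Q\fb)\leq2Q^{1/2}s(\fb)$, we deduce that
\begin{equation}\label{eq:small}
\bE\|T\|_\fb\leq2s(\fb)Q^{-1/2}\quad\text{if}\quad T\sim\phi_{Q\fb}.
\end{equation}

\begin{lemma}[Progressions in Bohr sets]\label{lem:AP}
Let $\fb=(\Gamma,R)$ and $d\geq\max(1,|\Gamma|)$. Then $\Bohr(\fb)$ contains a progression of length $\ell$ for each positive integer $\ell\leq N^{1/2d}/4\pi R$.
\end{lemma}

\begin{proof}
Let $q=\lfloor N^{1/2d}\rfloor$. Dirichlet's theorem gives an integer $1\leq t\leq\sqrt N$ with $\|t\|_\fb\leq2\pi R/q\leq1/\ell$. The elements $0,t,\dots,(\ell-1)t$ are distinct because $\ell\leq\sqrt N$.
\end{proof}

\begin{definition}[Smoothness and density]
A function $\omega\geq0$ is \emph{$\fb$-smooth} if $\omega(x+t)\leq e^{\|t\|_\fb}\omega(x)$ for all $x,t$. A measure $\mu$ is \emph{$L$-dense at $\fb$} if $\mu\leq e^L\omega$ for some $\fb$-smooth measure $\omega$.
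\end{definition}

The measure $\phi_\fb$ is $\fb$-smooth. Smoothness is preserved by translation, reflection, nonnegative linear combination, convolution with a nonnegative function, and refinement of the scale. The measure $\mu_A$ is $\cL(\alpha)$-dense at the \emph{trivial scale} $(\varnothing,1)$, for which $\|\cdot\|_\fb=0$. If $\omega$ is $\fb$-smooth, then
\begin{equation}\label{eq:shift}
\|\tau_t\omega-\omega\|_1=2\E(\omega-\tau_t\omega)_+\leq2\|t\|_\fb\,\E\omega .
\end{equation}

\begin{lemma}[Entropy growth]\label{lem:growth}
If $\mu$ is $L$-dense at $\fb$ and $T\sim\nu$, then
\[
H(\mu*\nu)\leq H(\mu)+L+\bE\|T\|_\fb.
\]
\end{lemma}

\begin{proof}
Let $\mu\leq e^L\omega$ as in the definition. Since $D(\mu*\nu\|\omega)\geq0$,
\[
\log N-H(\mu*\nu)\geq\langle\mu*\nu,\log\omega\rangle\geq\langle\mu,\log\omega\rangle-\bE\|T\|_\fb\geq\langle\mu,\log\mu\rangle-L-\bE\|T\|_\fb.\qedhere
\]
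\]
\end{proof}

The following is an entropic version of Sanders' local form \cite{SandersOther} of Chang's lemma \cite{Chang}. The proof uses his notion of relative dissociativity.

\begin{lemma}[Local Chang lemma]\label{lem:chang}
Let $\fb=(\Gamma,R)$, let $T\sim\phi_\fb$, let $Z$ be another random variable, and let $k\geq11(I(T;Z)+1)$ be an integer. Put
\[
\Delta=\{\chi:\bE\,|\bE(\chi(T)\mid Z)|^2\geq\tfrac12\}.
\]
Then there is $\Lambda\subset\Delta$ with $|\Lambda|<k$ such that $|1-\chi(t)|\leq\|t\|_{(\Gamma\cup\Lambda,k^2R)}$ for all $\chi\in\Delta$ and $t\in G$.
\end{lemma}

\begin{proof}
Take $\Lambda\subset\Delta$ of maximal size, subject to $|\Lambda|\leq k$ and to the condition that every product $\Pi=\prod_{\chi\in\Lambda}(1+\re z_\chi\chi)$ with $|z_\chi|\leq\frac14$ has $\langle\phi_\fb,\Pi\rangle\leq1+|\Lambda|/k$. The empty set qualifies.

Choose $z_\chi=\frac14\overline{\bE(\chi(T)\mid Z)}$. We apply $\log(1+u)\geq u-u^2$ and then, conditionally on $Z$, the inequality $\langle\nu,\log\Pi\rangle\leq D(\nu\|\phi_\fb)+\log\langle\phi_\fb,\Pi\rangle$. This gives
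\[
\tfrac3{32}|\Lambda|\leq\bE\log\Pi(T)\leq I(T;Z)+\log2,
\]
so $|\Lambda|<k$. If $\chi\in\Delta\setminus\Lambda$, maximality therefore provides a product $\Pi$ over $\Lambda$ such that $\omega=\phi_\fb\Pi$ has $|\E\omega\chi|>4/k$. The function $\omega$ is $(\Gamma\cup\Lambda,kR)$-smooth with $\E\omega\leq2$, so by \eqref{eq:shift}
\[
\tfrac4k|1-\chi(t)|\leq\|\tau_t\omega-\omega\|_1\leq4\|t\|_{(\Gamma\cup\Lambda,kR)}.
\]
For $\chi\in\Lambda$ the conclusion is trivial.
\end{proof}

\section{An entropic approach to almost-periodicity}\label{sec:ap}

This section proves the following estimate.

\begin{proposition}[Hellinger almost-periodicity]\label{prop:ap}
Let $\eta\in(0,1]$ and $L,M\geq1$, and let $\mu$ be $L$-dense at $\fb=(\Gamma,R)$. There is a refinement $\fb'=(\Gamma',R')$ of $\fb$ with
\[
|\Gamma'\setminus\Gamma|\ll\eta^{-2}LM\log(eM/\eta),\qquad R'\leq(LMs(\fb)/\eta)^{O(1)}R,
\]
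such that for every $\lambda$ which is $M$-dense at $\fb$, the measure $P=\lambda*\mu$ satisfies
\[
d_H(P,\tau_tP)\leq\eta\quad(t\in\Bohr(\fb'))\qquad\text{and}\qquad\|P-P*\phi_{\fb'}\|_1\leq2\eta .
\]
\end{proposition}

The closest earlier results are due to Fei \cite{Fei} and to Hosseini, Kelley and Lovett \cite{HKL}, who obtain almost-periods of two-fold convolutions in $L^1$ with a cubic bound on the dimension. We use Fei's formulation of Croot--Sisask sampling \cite{CS}, in which the almost-period is a random variable not depending on $\lambda$. As in \cite{HKL}, we apply Chang's lemma to the square root of a measure. Our saving comes from drawing the samples in rounds, each time from a more smoothed copy of $\mu$, so that their entropy cost telescopes.

\begin{lemma}[Sampling]\label{lem:sample}
Let $\Theta\sim\theta$, and suppose that each of the tuples $(Y_l)_{l\leq k}$ and $(Y_l-\Theta)_{l\leq k}$ consists of independent variables of law $\mu$. Then for every measure $\lambda$,
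\[
k\,d_H(\lambda*\mu,\lambda*\mu*\theta)^2\leq H(\lambda*\theta)-H(\lambda).
\]
\end{lemma}

\begin{proof}
Let $X\sim\lambda$ be independent of the other variables, and put $X'=X+\Theta$ and $Y_l'=Y_l-\Theta$. As the $Y_l'$ are independent,
\[
\sum_lI(X';Y'_l)\leq I(X';Y_1',\dots,Y_k',\Theta)=H(\lambda*\theta)-H(\lambda).
\]
The sum $X'+Y_l'=X+Y_l$ has law $\lambda*\mu$, whereas independent copies of $X'$ and $Y'_l$ have a sum of law $\lambda*\theta*\mu$. Thus $I(X';Y_l')\geq D(\lambda*\mu\|\lambda*\theta*\mu)$, and we conclude by \eqref{eq:hell}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ap}]
Put
\[
m=\lceil128\eta^{-2}M\rceil,\qquad n=\lceil128\eta^{-2}M(1+\log m)\rceil,\qquad Q=(4ms(\fb))^2,
\]
and let $T\sim\phi_{Q\fb}$. By \eqref{eq:small} we have $\bE\|T\|_\fb\leq1/2m$.

\textit{Drawing the samples.} Start from $\mu_0=\mu$. In round $i=1,\dots,m$, take variables $Y_{i,1},\dots,Y_{i,n}$ of law $\mu_{i-1}$, independent of each other, of $T$ and of the earlier samples. Put $Z_i=(T+Y_{r,l})_{r\leq i,\,l\leq n}$, and let $T_i$ be a conditionally independent copy of $T$ given $Z_i$. Let $\theta_i$ be the law of $T_i-T$, and set $\mu_i=\mu_{i-1}*\theta_i$. Each $\theta_i$ is symmetric, and
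\begin{equation}\label{eq:mono}
\wh{\theta_i}(\chi)=\bE\,|\bE(\chi(T)\mid Z_i)|^2
\end{equation}
is nonnegative and nondecreasing in $i$. Given $\lambda$, put $\lambda_i=\lambda*\theta_1*\dots*\theta_i$ and $e_i=H(\lambda_i)-H(\lambda_{i-1})\geq0$. Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:budget}
H(\mu_m)-H(\mu_0)\leq2L\quad\text{and}\quad e_1+\dots+e_m\leq2M .
\end{equation}

\textit{The cost of the samples.} With $Z_0$ trivial, subadditivity of entropy gives
\[
I(T;Z_i\mid Z_{i-1})\leq n\big(H(T+Y_{i,1}\mid Z_{i-1})-H(\mu_{i-1})\big).
\]
For $i=1$ this is at most $2nL$, by Lemma~\ref{lem:growth}. For $i\geq2$, taking $Y_{i,1}$ independent of $(T,T_{i-1},Z_{i-1})$, we have
\[
H(T+Y_{i,1}\mid Z_{i-1})=H(T-T_{i-1}+Y_{i,1}\mid Z_{i-1},T_{i-1})\leq H(\mu_{i-1}*\theta_{i-1}).
\]
By the Kaimanovich--Vershik inequality,
\[
H(\mu_{i-1}*\theta_{i-1})-H(\mu_{i-1})\leq H(\mu_{i-1})-H(\mu_{i-2}).
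\]
Summing over $i$ and using \eqref{eq:budget}, we find $I(T;Z_m)\leq4nL$. Apply Lemma~\ref{lem:chang} at the scale $Q\fb$ with $k=\lceil11(4nL+1)\rceil$. We obtain a scale $\fb''=(\Gamma\cup\Lambda,k^2QR)$, not depending on $\lambda$, such that $|\Lambda|<k$ and
\begin{equation}\label{eq:ann}
|1-\chi(t)|\leq\|t\|_{\fb''}\quad\text{whenever}\quad\wh{\theta_m}(\chi)\geq\tfrac12 .
\end{equation}

\textit{The accumulated error.} Fix $i$. To each $Y_{r,l}$ with $r\leq i$ add a fresh independent variable of law $\theta_r*\dots*\theta_{i-1}$, taken to be $0$ if $r=i$. This produces $ni$ independent variables of law $\mu_{i-1}$. The original samples are the coordinates of $Z_i$ minus $T$, and $(T_i,Z_i)$ has the law of $(T,Z_i)$. So the joint law of the new variables is unchanged if we subtract $T_i-T$ from all of them. Writing $P_i=\lambda_i*\mu_i$, Lemma~\ref{lem:sample} gives $d_H(P_{i-1},P_{i-1}*\theta_i)^2\leq e_i/ni$. Since $P_i=P_{i-1}*\theta_i*\theta_i$, the triangle and Cauchy--Schwarz inequalities yield, for all $j\leq m$,
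\begin{equation}\label{eq:err}
d_H(P,P_j)\leq2\sum_{i\leq m}\Big(\frac{e_i}{ni}\Big)^{1/2}\leq2\Big(\frac{2M(1+\log m)}n\Big)^{1/2}\leq\frac\eta4 .
\end{equation}

\textit{Passing to the Bohr set.} By \eqref{eq:budget} there is $j$ with $e_j\leq\eta^2/64$. Let $f=\sqrt{\lambda_{j-1}}$. A random vector is closest in mean square to its own mean, so \eqref{eq:incr} implies
\[
\sum_\chi|\wh f(\chi)|^2\big(1-\wh{\theta_j}(\chi)^2\big)=\|f\|_2^2-\|f*\theta_j\|_2^2\leq e_j .
\]
By \eqref{eq:mono}, the characters with $\wh{\theta_m}(\chi)<\frac12$ thus contribute at most $\eta^2/48$ to $\sum|\wh f|^2=1$. With \eqref{eq:ann} this gives $\|\tau_tf-f\|_2\leq\|t\|_{\fb''}+0.3\eta$. The same bound holds for $d_H(P_{j-1},\tau_tP_{j-1})$, and by \eqref{eq:err}
\[
d_H(P,\tau_tP)\leq\|t\|_{\fb''}+0.8\eta\qquad(t\in G).
\]
Take $\fb'=(10s(\fb'')/\eta)^2\fb''$. Then $\|t\|_{\fb''}\leq\eta/5$ on $\Bohr(\fb')$, and also on average over $t\sim\phi_{\fb'}$, by \eqref{eq:small}. Both conclusions follow.
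\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:onedense}}\label{sec:main}

When $A$ is dense, its indicator function can serve as a test function.

\begin{proof}[Proof of Theorem~\ref{thm:onedense}]
Apply Proposition~\ref{prop:ap} at the trivial scale with $\mu=\mu_C$, $\lambda=\mu_B$ and $\eta=\sqrt\alpha/4$. This gives a scale $\fb'$ of dimension $O(d)$ with $R'\leq(2d)^{O(1)}$. Choose $x$ with $1_A*P(x)\geq\alpha$. For $t\in\Bohr(\fb')$, the triangle inequality gives
\[
(1_A*P(x+t))^{1/2}=\|1_{x-A}\sqrt{\tau_tP}\|_2\geq\sqrt\alpha-\eta=\tfrac34\sqrt\alpha .
\]
So $x+\Bohr(\fb')\subset S_{1/2}$, and Lemma~\ref{lem:AP} finishes the proof.
\end{proof}

For three sparse sets we follow the plan of Schoen and Sisask \cite{SS}: make $A+B$ dense on a Bohr set, then use it as the test function for $C$. To keep the full count, we work with a smooth approximation to $\mu_A*\mu_B$ on the whole group and reweight $C$ by it. The final union bound is that of \cite{CLS}.

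\begin{proposition}\label{prop:pattern}
Write $L_1,L_2,L_3$ for $\cL(\alpha),\cL(\beta),\cL(\gamma)$, and let $p\geq1$ and $\eps\in(0,\frac12]$. There is a scale $\fb=(\Gamma,R)$ with
\[
|\Gamma|\ll\eps^{-2}\big(L_1L_2\log(eL_1/\eps)+pL_3\log(ep/\eps)\big),\qquad R\leq(pL_1L_2L_3/\eps)^{O(1)},
\]
such that $S_\eps$ contains a translate of every nonempty set $X\subset\Bohr(\fb)$ with $|X|\leq\eps e^p/6$.
\end{proposition}

\begin{proof}
Let $\eta=\eps/6$, $P=\mu_A*\mu_B$ and $F=P*\mu_C$.

\textit{Obtaining a bounded test function.} Proposition~\ref{prop:ap}, applied at the trivial scale with $\mu=\mu_B$ and $\lambda=\mu_A$, gives a scale $\fb_1$ and a $\fb_1$-smooth measure $w=P*\phi_{\fb_1}$ with $\|P-w\|_1\leq2\eta$. Put $g=\min(1,P/w)$, so that $gw\leq P$ and $\E gw\geq1-\eta$. In this proof $\|\cdot\|$ stands for $\|\cdot\|_{\fb_1}$.

\textit{Choosing a base point.} For $x,v\in G$ define
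\[
W(x)=w*\mu_C(x),\qquad\kappa_x(y)=\frac{\mu_C(y)w(x-y)}{W(x)},\qquad f_x(v)=g*\kappa_x(x+v).
\]
Then $\kappa_x$ is a measure and $0\leq f_x\leq1$. By the smoothness of $w$,
\begin{gather}
F(x+v)\geq(gw)*\mu_C(x+v)\geq e^{-\|v\|}W(x)f_x(v)\geq W(x)\big(f_x(v)-\|v\|\big),\label{eq:lower}\\
\E_xW(x)f_x(v)=\E_zw(z)g(z+v)\geq e^{-\|v\|}\E gw\geq1-\eta-\|v\|.\notag
\end{gather}
Let $\fb_2=(2s(\fb_1)/\eta)^2\fb_1$ and $V\sim\phi_{\fb_2}$, so that $\bE\|V\|\leq\eta$ by \eqref{eq:small}. Since $\E W=1$, we may fix $x$ such that
\begin{equation}\label{eq:base}
W(x)\big(\bE f_x(V)-4\eta\big)\geq1-6\eta .
\end{equation}
In particular $W(x)\geq\frac12$. Hence $\kappa_x\leq2\gamma^{-1}w(x-\cdot)$, and $\kappa_x$ is $L_3$-dense at $\fb_2$.

\textit{Using the third set.} Apply Proposition~\ref{prop:ap} at $\fb_2$ with $\mu=\kappa_x$ and $M=p$, and let $\fb$ be the resulting scale. It satisfies the stated bounds. Fix $t\in\Bohr(\fb)$, so that $\|t\|\leq\eta$, and consider the event
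\[
\mathcal U_t=\{f_x(V+t)<f_x(V)-\eta\}.
\]
If $\bP(\mathcal U_t)\geq e^{-p}$, then the law $\lambda$ of $-V$ conditioned on $\mathcal U_t$ is $p$-dense at $\fb_2$. As $0\leq g\leq1$, this leads to the contradiction
\[
\eta<g*\kappa_x*\lambda(x)-g*\kappa_x*\lambda(x+t)\leq\tfrac12\|\lambda*\kappa_x-\tau_t(\lambda*\kappa_x)\|_1\leq\eta .
\]
So the union of the events $\mathcal U_t$ over $t\in X$ has probability at most $\eta$, and
\[
\bE\min_{t\in X}f_x(V+t)\geq\bE f_x(V)-2\eta .
\]
Together with \eqref{eq:lower} and \eqref{eq:base}, this gives $\bE\min_{t\in X}F(x+V+t)\geq1-\eps$. Hence $x+v+X\subset S_\eps$ for some $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis implies that $\eps^{-1}$, $h$ and the $L_i$ are at most $\log N$. Let $\ell=\lceil e^h\rceil$ and $p=\log(6\ell/\eps)\leq5h$. The scale given by Proposition~\ref{prop:pattern} has $R\leq(\log N)^{O(1)}\leq e^{O(h)}$, and
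\[
\max(1,|\Gamma|)\ll\frac{\log N}n(L_1L_2+hL_3)\leq(c+c^2)\frac{\log N}h .
\]
If $c$ is small enough, Lemma~\ref{lem:AP} gives a progression $X\subset\Bohr(\fb)$ of length $\ell=\eps e^p/6$. A translate of it lies in $S_\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

We prove a stronger statement: almost all of the mass of a triple convolution survives taking the minimum over a Bohr set.

\begin{proposition}\label{prop:dense}
Let $\eps\in(0,\frac12]$, let $L$ be large in terms of $\eps$, and let $a_1,a_2,a_3$ be measures bounded by $e^L$. There is a scale $\fb=(\Gamma,R)$ with $|\Gamma|\leq L^{13}$ and $R\leq e^{L^8}$ such that
\[
\E_x\min_{t\in\Bohr(\fb)}a_1*a_2*a_3(x+t)\geq1-\eps .
\]
\end{proposition}

Theorem~\ref{thm:dense} follows from this and Lemma~\ref{lem:AP}, on taking for $L$ the larger of $\cL(\alpha\beta\gamma)$ and a constant depending on $\eps$.

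The idea is to write $a_1$ and $a_2$ as mixtures of pieces with no density increment, each relative to its own Bohr set, and to apply the argument of Kelley and Meka to a random pair of pieces. A second refinement then finds one Bohr set which serves most pairs. Decompositions into pieces of this kind were used for graphs in \cite{AFKLM}. Ours comes from a likelihood maximization, in the spirit of Lee \cite{Lee} and \cite[Lemma~8]{HKL}.

\textit{Parameters.} Put $\zeta=\eps/6$. Let $\delta$ be small in terms of $\zeta$, and $L$ large in terms of $\delta$. Set
\[
J=\lceil3L/\delta\rceil,\qquad d_0=L^4\log^2L,\qquad K=L^{c_0},
\]
where $c_0\geq100$ is a large absolute constant. If $s(K\fb)\leq L^{22}$ and $z\sim\phi_{K\fb}$, then by \eqref{eq:tail}
\begin{equation}\label{eq:K}
\bE\|z\|_\fb\leq\delta^4\quad\text{and}\quad\bP(\|z\|_\fb>\delta)\leq e^{-L^2}.
\end{equation}
A \emph{step} is a pair $\fg=(\Lambda,j)$, where $j\geq0$ is an integer and $\Lambda\subset\wh G$ has size at most $jd_0$. We write $|\fg|=j$ and
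\[
(\Gamma,R)+\fg=(\Gamma\cup\Lambda,K^jR),\qquad(\Lambda,j)+(\Lambda',j')=(\Lambda\cup\Lambda',j+j').
\]
A function $f$ is \emph{spread at $\fn$} if $0\leq f\leq e^{2L}$ and $\langle f,\omega\rangle\leq e^{\delta|\fg|}$ for every step $\fg$ and every $(\fn+\fg)$-smooth measure $\omega$.

The next lemma is the unbalancing and sifting argument of \cite{KM} (see also \cite{BS1}), adapted to our weights.

\begin{lemma}[Counting for spread functions]\label{lem:KM}
Suppose that $s(K^2\fn)\leq L^{22}$, and put $\psi=\phi_{K^2\fn}$. For $i=1,2$, let $f_i$ be spread at $\fn$, and let $\omega_i$ be an $\fn$-smooth measure with $\langle f_i,\omega_i\rangle\geq1-\delta$. Then there are functions $0\leq\wt\omega_i\leq\omega_i$ with $\E\wt\omega_i\geq1-4\sqrt\delta$ such that, pointwise,
\[
(f_1\omega_1)*(f_2\omega_2)*a_3\geq(1-2\zeta)\,\wt\omega_1*\wt\omega_2*a_3*\psi*\psi-\delta .
\]
\end{lemma}

\begin{proof}
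Let $\phi=\phi_{K\fn}$, and let $\wt\omega_i$ be the restriction of $\omega_i$ to $\{f_i*\phi\geq1-\sqrt\delta\}$. We have $f_i*\phi\leq e^\delta$. Also $\omega_i*\phi\geq(1-\delta^4)\omega_i$ by \eqref{eq:K}, so $\langle f_i*\phi,\omega_i\rangle\geq1-2\delta$. Markov's inequality gives the bound on $\E\wt\omega_i$.

Fix $y_i$ in the support of $\wt\omega_i$, and put $g_1(t,z)=f_1(y_1+z+t)$ and $g_2(t,z)=f_2(y_2-z+t)$. With $z\sim\phi$, define
\[
V_{ij}(t,t')=\bE_zg_i(t,z)g_j(t',z),\qquad E_{ij}(t,t')=\bE_z(g_i(t,z)-1)(g_j(t',z)-1).
\]
Let $t,t'$ be independent, each with the law $\psi'$ obtained by conditioning $\psi$ on $\|t\|_{K\fn}\leq\delta$. By \eqref{eq:K} we have $\psi'\leq2\psi$. As $f_i*\phi$ is $K\fn$-smooth, $\bE_zg_i(t,z)=1+O(\sqrt\delta)$, and therefore $V_{ij}=1+E_{ij}+O(\sqrt\delta)$. We claim that
\begin{equation}\label{eq:claim}
\bP(V_{12}<1-\zeta)\leq e^{-3L}.
\end{equation}

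\textit{Unbalancing.} Suppose not. Then $\bE E_{12}^k\geq e^{-3L}(\zeta/2)^k\geq(\zeta/4)^k$ for every even $k\geq5L$. For independent $z_1,\dots,z_k\sim\phi$, put $M_i=\bE_t\prod_l(g_i(t,z_l)-1)$. Then $\bE E_{ij}^k=\bE M_iM_j$. So all moments of $E_{11}$ and $E_{22}$ are nonnegative, and $\bE E_{11}^k+\bE E_{22}^k\geq\bE E_{12}^k$. With $p=\lceil100L/\zeta\rceil$ we get
\[
\sum_{i=1}^2\bE(1+E_{ii})^p\geq\sum_{k\geq5L,\ k\text{ even}}\binom pk(\zeta/4)^k\geq\tfrac14(1+\zeta/4)^p .
\]
Indeed, a binomial variable with parameters $p$ and $\zeta/(4+\zeta)$ is even with probability at least $\frac12$. Its mean is at least $20L$, so by Chebyshev's inequality it is below $5L$ with probability at most $\frac14$. By Minkowski's inequality, we conclude that $\bE V_{ii}^p\geq(1+\zeta/5)^p$ for some $i$.

\textit{Sifting.} For independent $z_1,\dots,z_p\sim\phi$, put $\pi(t)=\prod_lg_i(t,z_l)$. The average of $\pi(t)\pi(t')$ over the $z_l$ is $V_{ii}(t,t')^p$. Hence
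\[
\bE\,\pi(t)\pi(t')\big(\delta-1_{V_{ii}\leq1+\zeta/10}\big)\geq\delta(1+\zeta/5)^p-(1+\zeta/10)^p\geq\delta .
\]
Fix the $z_l$ so that the average over $t,t'$ is at least $\delta$. Then $\langle\pi,\psi'\rangle\geq1$, so the measure $\mu=\pi\psi'/\langle\pi,\psi'\rangle$ is $(2pL+1)$-dense at $K^2\fn$. Moreover, for independent $t,t'\sim\mu$ we have $V_{ii}>1+\zeta/10$ with probability at least $1-\delta$. Put
\[
\Psi(v)=\E_z\phi(z)f_i(y_i+z)f_i(y_i+z+v).
\]
The symmetry and smoothness of $\phi$ give $V_{ii}(t,t')\leq e^\delta\Psi(t-t')$.

Apply Proposition~\ref{prop:ap} at $K^2\fn$ to $\mu$ and its reflection, with $\eta=\delta$. It adds $O_\delta(L^4\log L)\leq d_0$ characters, and multiplies $R$ by at most $K$ if $c_0$ is large enough. So the law of $t-t'$ is within $2\delta$ in $L^1$ of an $(\fn+\fg)$-smooth measure $\omega$, where $|\fg|=3$. It follows that
\[
\langle\Psi,\omega\rangle\geq(1-2\delta)e^{-\delta}(1+\zeta/10).
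\]
But $f_i$ is spread, so averaging first over $v$ and then over $z$ gives $\langle\Psi,\omega\rangle\leq e^{4\delta}$. This contradiction proves \eqref{eq:claim}.

\textit{Counting.} Now let $t,t'\sim\psi$ be independent. By \eqref{eq:K} and \eqref{eq:claim}, outside an event of probability $e^{-2L}$ we have $\|t\|_\fn,\|t'\|_\fn\leq\delta$ and $V_{12}\geq1-\zeta$. In that case, discarding those $z$ with $\|z\|_\fn>\delta$,
\begin{align*}
\bE_z(f_1\omega_1)(y_1+z+t)(f_2\omega_2)(y_2-z+t')&\geq e^{-4\delta}(1-\zeta-e^{4L-L^2})\,\omega_1(y_1)\omega_2(y_2)\\
&\geq(1-2\zeta)\,\wt\omega_1(y_1)\wt\omega_2(y_2).
\end{align*}
The final bound is trivial for the remaining $y_1,y_2$. Multiply by $a_3(x-y_1-y_2-t-t')$ and average over $t,t'$ and over $y_1,y_2\in G$. The left side becomes $(f_1\omega_1)*(f_2\omega_2)*a_3(x)$. On the right, the exceptional event costs at most $e^{-2L}\|a_3\|_\infty\leq\delta$.
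\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
\textit{Decomposing into spread pieces.} For a scale $\fb$, let $\mathcal C(\fb)$ be the convex hull of $0$ and of all functions $e^{-\delta|\fg|}\omega$, where $\fg$ is a step and $\omega$ is a $(\fb+\fg)$-smooth measure. This set is compact, contains the constant $1$, and grows when $\fb$ is refined. For $i=1,2$, let
\[
\Phi_i(\fb)=\max_{q\in\mathcal C(\fb)}\langle a_i,\log q\rangle\in[0,L].
\]
Fix a maximizer $q_i^\fb$. Put $u_i^\fb=a_i/q_i^\fb$ on the support of $a_i$, and $u_i^\fb=0$ elsewhere. Differentiating along segments from the maximizer gives
\begin{equation}\label{eq:dual}
\langle u_i^\fb,q\rangle\leq1\qquad(q\in\mathcal C(\fb)).
\end{equation}

Starting from the trivial scale, add a step with $|\fg|\leq J$ as long as this raises $\Phi_1+\Phi_2$ by more than $\delta^4$. After at most $2L/\delta^4$ additions we reach a scale $\fb=(\Gamma,R)$, now fixed, with $|\Gamma|\ll_\delta L^2d_0$, $\log R\ll_\delta L^2\log L$, and
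\begin{equation}\label{eq:stable}
\Phi_i(\fb+\fg)\leq\Phi_i(\fb)+\delta^4\qquad(|\fg|\leq J,\ i=1,2).
\end{equation}
Write $q_i=q_i^\fb$ and $u_i=u_i^\fb$. By maximality, $q_i$ gives no weight to the function $0$. So $q_i=\bE\,e^{-\delta|\fg_i|}\omega_i$ for a random step $\fg_i=(\Lambda_i,j_i)$ and a random $(\fb+\fg_i)$-smooth measure $\omega_i$, taking finitely many values. We take the pairs $(\fg_1,\omega_1)$ and $(\fg_2,\omega_2)$ to be independent.

For a step $\fg$, put $v_i^\fg=\min(u_i,u_i^{\fb+\fg},e^{2L})$. Suppose that $|\fg|\leq J$. By \eqref{eq:dual} the function $u_i^{\fb+\fg}q_i$ has mean at most $1$, and by \eqref{eq:stable} we have $D(a_i\|u_i^{\fb+\fg}q_i)\leq\delta^4$. By \eqref{eq:hell}, this function is within $2\delta^2$ of $a_i=u_iq_i$ in $L^1$. Where $u_i>e^{2L}$ we have $a_i\leq e^{-L}u_i$, and $\E u_i\leq1$. Therefore
\[
\langle v_i^\fg,q_i\rangle\geq1-2\delta^2-e^{-L}\geq1-3\delta^2 .
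\]
The left side is the mean of $e^{-\delta|\fg_i|}\langle v_i^\fg,\omega_i\rangle$, a variable which is at most $1$ by \eqref{eq:dual}. So this variable is at least $1-\delta$ with probability at least $1-3\delta$. When that happens we have $|\fg_i|\leq J$, because $v_i^\fg\leq e^{2L}$.

Define
\[
\fn=\fb+\fg_1+\fg_2,\qquad f_1=e^{-\delta|\fg_1|}v_1^{\fg_2},\qquad f_2=e^{-\delta|\fg_2|}v_2^{\fg_1}.
\]
By \eqref{eq:dual} at the scales $\fb+\fg_2$ and $\fb+\fg_1$, both $f_i$ are spread at $\fn$. By independence and the bound $f_i\leq e^{-\delta|\fg_i|}u_i$,
\begin{equation}\label{eq:mix}
a_1*a_2\geq\bE\,(f_1\omega_1)*(f_2\omega_2).
\end{equation}
By independence again, with probability at least $1-12\delta$ we have
\begin{equation}\label{eq:good}
|\fg_i|\leq J\quad\text{and}\quad\langle f_i,\omega_i\rangle\geq1-\delta\qquad(i=1,2).
\end{equation}
On this event Lemma~\ref{lem:KM} applies. The measure $\psi=\phi_{K^2\fn}$ is random, and it remains to find a scale which is not.

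\textit{Finding a common scale.} Put $\fb_0=K^{2J+2}\fb=(\Gamma,R_0)$. If $|\fg_i|\leq J$, then $\omega_i$ is $(\Gamma\cup\Lambda_i,R_0)$-smooth. If this holds for both $i$, then $\psi$ is $(\Gamma\cup\Lambda_1\cup\Lambda_2,R_0)$-smooth. For a scale $\fc$, define
\[
\Xi(\fc)=H(a_3*\phi_\fc)-H(a_3)+\bE\,1_{|\fg_1|\leq J}\big(H(\omega_1*\phi_\fc)-H(\omega_1)\big)\geq0 .
\]
We first bound $\Xi(K\fb_0)$. Fix $(\fg_1,\omega_1)$ with $|\fg_1|\leq J$. Let $T\sim\phi_{K\fb_0}$, and let $T'$ be a conditionally independent copy of $T$ given its cell for the scale $(\Lambda_1,R_0)$. Then $\bE\|T-T'\|_{(\Gamma\cup\Lambda_1,R_0)}\leq2$. For an independent $X\sim\omega_1$, conditioning on the cell and using Lemma~\ref{lem:growth} gives
\[
H(X+T)\leq|\Lambda_1|\log8R_0+H(X+T-T')\leq Jd_0\log8R_0+H(X)+2 .
\]
The term in $a_3$ is at most $L$, so $\Xi(K\fb_0)\ll_\delta L^7\log^3L$.

For $\fc=(\Gamma',R')$, write $\fc_\Lambda=(\Gamma'\cup\Lambda,KR')$. Starting from $K\fb_0$, replace $\fc$ by some $\fc_\Lambda$ with $|\Lambda|\leq2Jd_0$ as long as this lowers $\Xi$ by more than $\delta^4$. We end at a scale $\fc=(\Gamma',R')$ with
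\begin{equation}\label{eq:size}
|\Gamma'|\ll_\delta L^{12}\log^5L,\qquad\log R'\ll_\delta L^7\log^4L,
\end{equation}
such that $\Xi(\fc)\leq\Xi(\fc_\Lambda)+\delta^4$ whenever $|\Lambda|\leq2Jd_0$. Fix such a set $\Lambda$, and note that $s(\fc_\Lambda)\leq L^{22}$.

Let $\dist(\lambda)$ be the $L^1$-distance from $\lambda$ to the set of $\fc$-smooth measures. It does not increase under convolution with a measure. By \eqref{eq:hell} and \eqref{eq:incr}, every measure $\lambda$ has $\dist(\lambda)^2\leq4(H(\lambda*\phi_\fc)-H(\lambda))$. Apply this to $\lambda*\phi_{\fc_\Lambda}$, and use Lemma~\ref{lem:growth} for the smooth measure $\lambda*\phi_\fc$, together with \eqref{eq:K}. We obtain
\[
\dist(\lambda*\phi_{\fc_\Lambda})^2\leq4\big(H(\lambda*\phi_\fc)-H(\lambda*\phi_{\fc_\Lambda})+\delta^4\big).
\]
By the choice of $\fc$, it follows that
\[
\dist(a_3*\phi_{\fc_\Lambda})^2+\bE\,1_{|\fg_1|\leq J}\dist(\omega_1*\phi_{\fc_\Lambda})^2\leq12\delta^4 .
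\]
If $\nu$ is a $(\Gamma\cup\Lambda,R_0)$-smooth measure, then $\|\nu-\nu*\phi_{\fc_\Lambda}\|_1\leq2\delta^4$ by \eqref{eq:shift} and \eqref{eq:K}. Hence $\dist(\lambda*\nu)\leq\dist(\lambda*\phi_{\fc_\Lambda})+2\delta^4$.

We use this twice: with $(\lambda,\nu,\Lambda)=(a_3,\psi,\Lambda_1\cup\Lambda_2)$, and, after conditioning on $(\fg_2,\omega_2)$, with $(\omega_1,\omega_2,\Lambda_2)$. By Markov's inequality, there is an event $\mathcal E$ of probability $1-O(\delta)$ on which \eqref{eq:good} holds and
\[
\dist(a_3*\psi*\psi)\leq\delta,\qquad\dist(\omega_1*\omega_2)\leq\delta .
\]

\textit{Summing the pieces.} On $\mathcal E$, the functions $\rho=\wt\omega_1*\wt\omega_2$ and $\rho'=a_3*\psi*\psi$ are within $O(\sqrt\delta)$ in $L^1$ of $\fc$-smooth measures $\sigma$ and $\sigma'$. We have
\[
\rho*\rho'\geq\min(\rho,\sigma)*\min(\rho',\sigma')\geq\sigma*\sigma'-(\sigma-\rho)_+*\sigma'-\sigma*(\sigma'-\rho')_+ .
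\]
All three convolutions on the right are $\fc$-smooth, and the last two have mean $O(\sqrt\delta)$. Combining this with Lemma~\ref{lem:KM} and \eqref{eq:mix}, we get
\[
a_1*a_2*a_3\geq W-W',
\]
where $W,W'$ are $\fc$-smooth, $\E W\geq1-3\zeta$ and $\E W'\leq\zeta$. For $t\in\Bohr(\zeta^{-1}\fc)$ it follows that
\[
a_1*a_2*a_3(x+t)\geq e^{-\zeta}W(x)-e^\zeta W'(x).
\]
The right side has mean at least $1-6\zeta=1-\eps$. By \eqref{eq:size}, the scale $\zeta^{-1}\fc$ has the required size.
\end{proof}

\section{Proof of Theorem~\ref{thm:limits}}\label{sec:limits}

The first construction restricts digits, and is in the spirit of the upper bound of \cite{FHR}.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
Let $u=2(\log N)^\delta\log\log N$, and choose a prime $q\in[e^u,e^{u+1}]$. Define $k$ by $q^{k+1}\leq N<q^{k+2}$, and put $m=\lfloor q/k\rfloor$. For large $N$ we have $6\leq k\leq(\log N)/u\leq q$. Let $A$ consist of the integers in $[0,N/6)$ whose last $k$ digits in base $q$ lie in $[1,q-1-2m]$. Define $B=C$ in the same way, with digits in $[0,m]$. Then
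\[
\alpha\geq\tfrac1{12}(1-3/k)^k\gg1,\qquad\beta=\gamma\geq\tfrac1{12}k^{-k}\geq e^{-(\log N)^{1-\delta}}.
\]
No carries occur in the last $k$ digits, so each of these digits is nonzero throughout $A+B+C$. This sumset lies in $[0,N/2)$, so a progression in it is a progression of integers, of step $t>0$ say. If $q^k\mid t$, it has at most $q^2$ terms. Otherwise $t=q^it'$ with $i<k$ and $q\nmid t'$. The digit of $q^i$ then takes every value along any $q$ consecutive terms, so there are fewer than $q$ terms. Finally, $q^2=\exp((\log N)^{\delta+o(1)})$.
\end{proof}

The second construction is a relative of Ruzsa's niveau sets \cite{Ruzsa} and of the example in \cite[Theorem~4]{HKL}. Random frequencies were used to control all progressions at once by Green \cite{GreenVdW}.

\begin{proof}[Proof of Theorem~\ref{thm:limits}(2)]
Put $L_j=\cL(\alpha_j)$, which we may assume is at least $64$. Let
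\[
n=\lfloor L_1L_2L_3/1024\rfloor,\qquad m=\lfloor n/10\rfloor,\qquad\eta_j=(L_j/n)^{1/2}\leq1 .
\]
These are fixed as $N\to\infty$.

\textit{The frequencies.} Choose $\xi\in G^n$ uniformly at random. For $t\neq0$, let $\mathcal K_t$ be the set of $k\in\{-2,\dots,2\}^n$ such that $t(k\cdot\xi)/N$ is within $N^{-2/m}$ of an integer. Any $m$ linearly independent vectors in $\{-2,\dots,2\}^n$ remain independent modulo a large prime $N$. So they all lie in $\mathcal K_t$ with probability at most $3^mN^{-2}$. By a union bound, we may fix $\xi$ such that every $\mathcal K_t$ spans a real space of dimension less than $m$, and $k\cdot\xi\neq0$ for all nonzero $k\in\{-2,\dots,2\}^n$.

\textit{The sets.} Put $c_i(x)=\cos(2\pi\xi_ix/N)$ and $\Pi_\eta=\prod_i(1+\eta c_i)$. The frequencies $k\cdot\xi$ with $k\in\{-1,0,1\}^n$ are distinct. Hence
\[
\E\Pi_{\eta_j}=1,\qquad\E\Pi_{\eta_j}^2\leq e^{L_j/2},\qquad\Pi_{\eta_1}*\Pi_{\eta_2}*\Pi_{\eta_3}=\Pi_\eta,
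\]
where $\eta=\eta_1\eta_2\eta_3/4\geq8/n$. Let $f_j=\min(1,e^{-L_j/2}\Pi_{\eta_j})$. Since $\min(1,y)\geq y-y^2/4$, we have $\E f_j\geq\frac34e^{-L_j/2}>\alpha_j$. Form $A_j$ by including each $x$ independently with probability $f_j(x)$. By Hoeffding's inequality we can arrange that $\|\wh{1_{A_j}}-\wh{f_j}\|_\infty=o(1)$. Then $A_j$ has density at least $\alpha_j$, and by Parseval's identity, uniformly on $G$,
\begin{equation}\label{eq:riesz}
\mu_{A_1}*\mu_{A_2}*\mu_{A_3}\leq(\tfrac43)^3\Pi_\eta+o(1)\leq3\exp\Big(\eta\sum_ic_i\Big)+o(1).
\end{equation}

\textit{The progressions.} Let $X$ be a progression of step $t\neq0$ and length at least $N^{3/m}$. The span of $\mathcal K_t$ projects injectively onto some set of fewer than $m$ coordinates. Let $\mathcal I$ be the set of the other coordinates. No nonzero $k\in\{-2,\dots,2\}^n$ supported on $\mathcal I$ lies in $\mathcal K_t$. Summing a geometric series, the average of $e^{2\pi\mathrm i x(k\cdot\xi)/N}$ over $x\in X$ is $O(N^{-1/m})$ for each such $k$.

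Thus the weight $w=\prod_{i\in\mathcal I}(1-c_i)\geq0$ has average $1+o(1)$ on $X$, while $wc_i$ has average $-\frac12+o(1)$ for each $i\in\mathcal I$. So some $x\in X$ satisfies
\[
\sum_{i\leq n}c_i(x)\leq-\tfrac12|\mathcal I|+m+o(1)\leq-n/4 .
\]
At this point \eqref{eq:riesz} is at most $3e^{-2}+o(1)<\frac12$, so $X\not\subset S_{1/2}$. It remains to note that $m\gg L_1L_2L_3$.
\end{proof}

\section{Remarks and conclusion}\label{sec:end}

The statement one would most like is that $A+B+C$ contains a progression of length $\exp((\log N)^{c(\delta)})$ whenever all three densities are at least $e^{-(\log N)^{1-\delta}}$. We have not proved this. Corollary~\ref{cor:range} gives it when one set is moderately dense, but for three equal densities we stop at the exponent $\frac12$. The obstacle is the first application of Proposition~\ref{prop:ap} in Section~\ref{sec:main}, which costs about $\cL(\alpha)\cL(\beta)$ frequencies. In $\mathbb F_2^n$ this cost is unavoidable for $L^1$-almost-periodicity of a two-fold convolution \cite[Theorem~4]{HKL}, which suggests that further progress must use the third set at that stage.

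For fixed densities, we do not know whether the sumset itself always contains a progression of length $N^{c/\cL(\alpha\beta\gamma)}$, which would match \cite{FHR}. Theorem~\ref{thm:limits} shows that this fails for $S_{1/2}$, where the correct power of the logarithm lies between $3$ and $13$.

\end{document}
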